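# A short proof of the Jost–Lewark formula for the Jones polynomial at a sixth root of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jost and Lewark expressed $V_K(e^{\pi i/3})$, sign included, in terms of the linking form of the double branched cover of a knot $K$. We prove their formula directly from the skein relation by computing one Gauss sum in two ways. The proof uses no earlier evaluation of the Jones polynomial, no singular determinants and no S-equivalence. The same argument gives their formula for the $Q$-polynomial and a version for links.

## 1. The theorem

Put $\zeta=e^{\pi i/3}$ and $\zeta^{1/2}=e^{\pi i/6}$. The Jones polynomial equals $1$ on the unknot, and at $t=\zeta$ its skein relation reads
$$\zeta^{-1}V_{L_+}(\zeta)-\zeta\,V_{L_-}(\zeta)=i\,V_{L_0}(\zeta).\tag{1}$$
Since $\zeta^{-1}-\zeta=-i\sqrt3$, the $c$-component unlink has the value $(-\sqrt3)^{c-1}$.

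Let $\Sigma_L$ be the double cover of $S^3$ branched along a link $L$. For a knot $K$, the group $H_1(\Sigma_K)$ has odd order $\det K$ and carries a $\mathbb Q/\mathbb Z$-valued linking form.

For an odd prime $p$, the $p$-primary part of a linking form is an orthogonal sum of cyclic forms $\langle u/p^k\rangle$ on $\mathbb Z/p^k$, with $k\ge1$ and $p\nmid u$. Wall's invariant $r_{p,k}\in\mathbb Z/2$ counts the summands of order $p^k$ for which $u$ is a non-residue mod $p$. It does not depend on the decomposition [W].

**Theorem 1** (Jost–Lewark [JL, Theorem 1.1]). *Let $K$ be a knot with $\det K=3^\alpha q$, where $3\nmid q$. Put $d=\dim H_1(\Sigma_K;\mathbb F_3)$ and $r=\sum_k r_{3,k}$. Then*
$$V_K(\zeta)=\nu(q)\,(-1)^{\alpha+d+r}\,(i\sqrt3)^d,$$
*where $\nu(q)=1$ if $q\equiv\pm1\pmod{12}$ and $\nu(q)=-1$ if $q\equiv\pm5\pmod{12}$.*

We use one classical fact about branched covers. A symmetric integer matrix $M$ with $\det M\ne0$ defines a form $\lambda_M(x,y)=x^{\top}M^{-1}y\in\mathbb Q/\mathbb Z$ on $\operatorname{coker}M$.

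> **Seifert's presentation** ([S], [GL], [Lic, Theorem 9.1]). Let $A$ be a Seifert matrix of a connected Seifert surface of $L$, and let $M=A+A^{\top}$. Then $H_1(\Sigma_L)\cong\operatorname{coker}M$. If $\det M\neq0$, the linking form is $\lambda_M$.

**Conventions.** The sign of the linking form is that of [JL]. The text of [JL, §3] describes $r_{p,k}$ as counting residues, but the proof there counts non-residues, as we do. The latter count is the correct one for $\lambda_M$: the right-handed trefoil has $M=\left(\begin{smallmatrix}-2&1\\1&-2\end{smallmatrix}\right)$, $\lambda_M=\langle1/3\rangle$ and $V(\zeta)=\zeta+\zeta^3-\zeta^4=i\sqrt3$. With the opposite sign convention for the linking form, Theorem 1 holds verbatim with the residue count.

### Previous work

Lickorish and Millett [LM] proved that $V_K(\zeta)=\pm(i\sqrt3)^d$. Lipson [Lip] identified the sign with a "singular determinant" of $M$ mod $3$. When $d=0$, the sign also follows from the congruence $V_K(\zeta)\equiv V_K(-1)\pmod{1+\zeta}$; see [IK, §2].

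Gauss sums of Seifert and Goeritz forms, and their relation to the Jones and $Q$-polynomials, are due to Kobayashi–Murakami–Murakami [KMM], Goldschmidt–Jones [GJ] and Jones [J]. Murakami, Ohtsuki and Okada [MOO] related similar sums to linking forms.

The only proof of Theorem 1 that I know in the literature is that of [JL]. It quotes from Lipson that the singular determinant is well defined, is invariant under S-equivalence, and gives the sign of $V_K(\zeta)$. It then converts this determinant into Wall's invariants [JL, Proposition 3.6]. The conversion uses two lemmas that bring $M^{-1}$ to an approximately diagonal form by integral basis changes, Jacobi's identity for complementary minors, and valuation estimates in determinant expansions.

### What is new

The contribution is the proof in §2. I claim no novelty for its ingredients: Step 1 uses textbook facts on quadratic forms, and the identity in Step 2 is Lipson's theorem in the language of [KMM, GJ]. Both steps are proved here in full. Two observations make the argument short.

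* We diagonalize $M$ itself, exactly, over $\mathbb Z_{(3)}$. One diagonal matrix then displays both the Gauss sum and the linking form, so no minors or estimates are needed.
* We do this algebra first, because its unimodular case supplies the base of the skein induction. We therefore never have to prove that an auxiliary quantity is a link invariant.

## 2. Proof of Theorem 1

Let $\omega=\zeta^2=e^{2\pi i/3}$. Let $R=\mathbb Z_{(3)}$ be the ring of fractions with denominator prime to $3$. For a unit $u$ of $R$, let $\chi(u)\in\{\pm1\}$ be its residue mod $3$. For a symmetric $n\times n$ matrix $M$ over $R$, put
$$G(M)=(-\sqrt3)^{-n}\sum_{x\in\mathbb F_3^n}\omega^{\,x^{\top}Mx}.$$
A change of basis permutes the terms, so it preserves $G$. Also $G(M\oplus M')=G(M)\,G(M')$. For a $1\times1$ matrix,
$$G(a)=-\frac{1+2\omega^a}{\sqrt3}=\begin{cases}-\sqrt3&\text{if }3\mid a,\\ -i\,\chi(a)&\text{otherwise.}\end{cases}\tag{2}$$

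### Step 1. The Gauss sum and the linking form

*Let $M$ be a symmetric integer matrix with even diagonal and odd determinant. Write $|\det M|=3^\alpha q$ with $3\nmid q$. Put $d=\dim(\operatorname{coker}M\otimes\mathbb F_3)$ and $r=\sum_k r_{3,k}(\lambda_M)$. Then*
$$G(M)=\nu(q)\,(-1)^{\alpha+d+r}(i\sqrt3)^d.$$
*In particular, $G(M)=1$ if $\det M=\pm1$.*

**Proof.** Over $R$, an entry $M_{jk}$ of least $3$-adic valuation divides all entries. We may assume that such an entry lies on the diagonal: if none does, replace the basis vector $e_j$ by $e_j+e_k$, which creates the diagonal entry $M_{jj}+2M_{jk}+M_{kk}$. Use this entry to clear its row and column, and repeat. We obtain
$$P^{\top}MP=\operatorname{diag}(3^{k_1}u_1,\dots,3^{k_n}u_n),\qquad \det P=\pm1,\quad u_j\in R^\times.$$

The $3$-primary part of $\operatorname{coker}M$ is $R^n/MR^n$. The map $x\mapsto P^{\top}x$ identifies $\lambda_M$ on this group with $\bigoplus_{k_j>0}\langle u_j^{-1}/3^{k_j}\rangle$, where $u_j^{-1}$ is read mod $3^{k_j}$. Hence
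$$d=\#\{j:k_j>0\},\qquad(-1)^r=\prod_{k_j>0}\chi(u_j),\qquad 3^{-\alpha}\det M=\prod_ju_j.$$
By (2),
$$G(M)=(-\sqrt3)^d(-i)^{n-d}\prod_{k_j=0}\chi(u_j)=(-i)^n\,\chi(3^{-\alpha}\det M)\cdot(-1)^{d+r}(i\sqrt3)^d.\tag{3}$$
So far we have used only that $M$ is symmetric and $\det M\ne0$.

Next, $n$ is even and $\det M\equiv(-1)^{n/2}\pmod4$. To see this, work over $\mathbb Z/4$. If $n>0$, some off-diagonal entry $b$ is odd, so $M$ has a principal block $\left(\begin{smallmatrix}2a&b\\b&2c\end{smallmatrix}\right)$ of determinant $-1$. Use this invertible block to clear its rows and columns. The remaining block has odd determinant, and its diagonal is even because $x^{\top}Mx$ is always even. The assertion follows by induction.

Since $-3\equiv1\pmod 4$, we get $(-1)^{n/2}\det M=(-3)^\alpha q^*$, where $q^*=\pm q$ and $q^*\equiv1\pmod4$. Thus $q^*$ is $1$ or $5$ mod $12$, and $\chi(q^*)=\nu(q)$. Therefore
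$$(-i)^n\chi(3^{-\alpha}\det M)=\chi\bigl((-1)^{n/2}3^{-\alpha}\det M\bigr)=(-1)^\alpha\nu(q).$$
Substituting this in (3) proves Step 1. ∎

### Step 2. The Gauss sum and the Jones polynomial

*Let $D$ be a connected oriented link diagram. Let $M_D$ be the symmetrized Seifert matrix of the surface given by Seifert's algorithm. Then $V_D(\zeta)=G(M_D)$.*

**Proof.** We use induction on the number of crossings. Crossing changes turn any diagram into a diagram of an unlink. So it suffices to prove the identity for such diagrams and to show that crossing changes preserve it.

*Unlinks.* Suppose that $D$ represents the $c$-component unlink; this includes the diagram without crossings. The double branched cover is a connected sum of $c-1$ copies of $S^1\times S^2$, so $\operatorname{coker}M_D\cong\mathbb Z^{c-1}$. The kernel of $M_D$ is a direct summand of $\mathbb Z^n$. Hence, in a suitable basis, $M_D=M'\oplus0_{c-1}$, where $M'$ has even diagonal and $\det M'=\pm1$. By Step 1 and (2),
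$$G(M_D)=(-\sqrt3)^{c-1}=V_D(\zeta).$$

*Crossing changes.* Let $D_+,D_-,D_0$ be the skein triple at a crossing, with surfaces $F_+,F_-,F_0$ and matrices $M_+,M_-,M_0$. The surfaces $F_\pm$ arise from $F_0$ by attaching one band, and they differ by a full twist in that band. Identify their first homology groups, and let $s(x)$ be the algebraic number of times a class $x$ runs over the band. Then $H_1(F_0)=\ker s$, both forms $M_\pm$ restrict to $M_0$ there, and
$$x^{\top}M_+x=x^{\top}M_-x-2s(x)^2.$$
(For the sign, note that the positive Hopf link has the matrix $(-2)$.)

If $D_0$ is disconnected, then the crossing is nugatory and $s=0$. The crossing change alters neither the link nor the matrix.

If $D_0$ is connected, then $s$ is onto $\mathbb Z$, so we can choose coordinates with $s(x)=x_n$. For $x_n\in\mathbb F_3$,
$$\zeta^{-1}\omega^{-2x_n^2}-\zeta=\begin{cases}-i\sqrt3&\text{if }x_n=0,\\0&\text{if }x_n=\pm1.\end{cases}$$
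Multiplying by $(-\sqrt3)^{-n}\omega^{x^{\top}M_-x}$ and summing over $x\in\mathbb F_3^n$ gives
$$\zeta^{-1}G(M_+)-\zeta\,G(M_-)=i\,G(M_0).$$
This is relation (1). By induction $G(M_0)=V_{D_0}(\zeta)$, so the identity holds for $D_+$ if and only if it holds for $D_-$. ∎

### Conclusion

A diagram $D$ of a knot $K$ is connected. The matrix $M_D$ has even diagonal and odd determinant, and it presents the linking form of $\Sigma_K$. Step 2 gives $V_K(\zeta)=G(M_D)$, and Step 1 evaluates this as the right-hand side of Theorem 1. ∎

## 3. Two by-products

This section is not needed for Theorem 1.

### Links

For a link $L$, the cover $\Sigma_L$ does not determine $V_L(\zeta)$ [JL, §5]. When $\det L\neq0$, formula (3) shows that it suffices to know, in addition, the signature $\sigma(L)$ mod $4$.

**Corollary 2.** *Let $L$ be an oriented link with $\det L=3^\alpha q\neq0$, where $3\nmid q$. Define $d$ and $r$ as in Theorem 1. Then*
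$$V_L(\zeta)=i^{-\sigma(L)}\,\chi(q)\,(-1)^{d+r}(i\sqrt3)^d.$$

**Proof.** Take a connected diagram $D$ of $L$. Let $M_D$ have $n_+$ positive and $n_-$ negative eigenvalues. Then $3^{-\alpha}\det M_D=(-1)^{n_-}q$ and $(-i)^{n_++n_-}(-1)^{n_-}=i^{-\sigma(L)}$. Apply Step 2 and (3). ∎

### The $Q$-polynomial

The $Q$-polynomial of unoriented links equals $1$ on the unknot and satisfies $Q_{L_+}+Q_{L_-}=z(Q_{L_0}+Q_{L_\infty})$. Jost and Lewark deduce the following result from a theorem of Rong [R]. The two steps above prove it directly.

**Theorem 3** ([JL, Theorem 4.1]). *Let $z=(\sqrt5-1)/2$. Let $K$ be a knot with $\det K=5^\alpha q$, where $5\nmid q$. Put $d=\dim H_1(\Sigma_K;\mathbb F_5)$ and $r=\sum_kr_{5,k}$. Then*
$$Q_K(z)=\Bigl(\frac q5\Bigr)(-1)^r(\sqrt5)^d.$$

**Proof.** Let $\xi=e^{2\pi i/5}$, so that $z=\xi+\xi^{-1}$. Put $G_5(M)=5^{-n/2}\sum_{x\in\mathbb F_5^n}\xi^{x^{\top}Mx}$. For a $1\times1$ matrix, $G_5(a)$ is $\sqrt5$ if $5\mid a$, and is the Legendre symbol $(\frac a5)$ otherwise. Diagonalize over $\mathbb Z_{(5)}$ as in Step 1 and use $(\frac{-1}5)=1$. For every nonsingular symmetric integer matrix $M$, this gives
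$$G_5(M)=\Bigl(\frac q5\Bigr)(-1)^r(\sqrt5)^d,\tag{4}$$
where $q,d,r$ are computed from $\lambda_M$.

Let $D$ be a connected, checkerboard-coloured diagram. Its white graph has a vertex for each white region and an edge $e$ for each crossing. Each edge has a sign $\eta_e$, which is reversed by changing that crossing. The Goeritz form is $\Gamma_D(x)=\sum_e\eta_e\,s_e(x)^2$. Here $x$ is an integer labelling of the vertices modulo constants, and $s_e(x)$ is the difference of the labels at the ends of $e$. This form presents the first homology of the double branched cover and, when nonsingular, its linking form up to sign [GL]. That sign does not affect (4). So it suffices to prove $Q_D(z)=G_5(\Gamma_D)$, which we do by the induction of Step 2.

For a diagram of the $c$-component unlink, $\Gamma_D$ is the sum of a unimodular form and $0_{c-1}$. By (4),
$$G_5(\Gamma_D)=(\sqrt5)^{c-1}=(2/z-1)^{c-1}=Q_D(z).$$

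Now change the crossing at an edge $e$. If $e$ is a loop or a bridge, the crossing is nugatory and the link is unchanged. So is $G_5$: a loop has $s_e=0$, and a bridge contributes an orthogonal summand $(\pm1)$, for which $G_5=1$.

Otherwise both smoothings are connected, and they correspond to deleting and contracting $e$. Let $\Gamma'$ be the form of the deletion. The contraction has the form $\Gamma'|_{\ker s_e}$, and the two crossings have the forms $\Gamma'\pm s_e^2$. For $s\in\mathbb F_5$,
$$\xi^{s^2}+\xi^{-s^2}=\begin{cases}z+z\sqrt5&\text{if }s=0,\\ z&\text{otherwise.}\end{cases}$$
Put $s=s_e(x)$, multiply by $5^{-n/2}\xi^{\Gamma'(x)}$ and sum over $x$. The result is the skein relation of $Q$ for $G_5$, which completes the induction. ∎
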